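\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{On sharp long time Strichartz estimates on Diophantine tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the endpoint, for how long the scale invariant $L^p$ Strichartz estimate survives on all rectangular tori of a given Diophantine type. The result covers $2+4/d<p\le 4$ in every dimension $d\ge4$, and any fixed $p\in(2,6)$ in high dimensions. For the $L^4$ and bilinear estimates and the best possible type, the time is $N^{2(d-2)/(d+2)}$ at frequency $N$. Our examples also show that, for every $d\ge2$ and $2+4/d<p<6$, the time conjectured by Deng, Germain and Guth for almost every torus is not reached on some tori of the best possible type.
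\end{abstract}
\maketitle

\section{Introduction}
Decoupling gives the same linear \cite{BD} and bilinear \cite{FSWW} Strichartz estimates on rational and irrational tori, on a time interval of length one. On an irrational torus a wave should need much longer to refocus, so the same bounds should persist for much longer. In this paper we find the exact relation between this time and the degree of irrationality.

\subsection{Statement of the problem and main results}
Let $d\ge2$, $\T^d=\R^d/\Z^d$ and $e(z)=e^{2\pi iz}$. After a change of variables, the Schr\"odinger flow on the rectangular torus with sides $\alpha_1,\dots,\alpha_d$ is
\begin{equation}
U(t)\phi(x)=\sum_{\xi\in\Z^d}\hat\phi(\xi)\,e\Big(\xi\cdot x+t\sum_{i=1}^d\beta_i\xi_i^2\Big),\qquad x\in\T^d,\quad \beta_i=\alpha_i^{-2}.
\end{equation}
We say that $\beta\in(0,\infty)^d$ has \emph{type} $\omega$, and write $\beta\in\D_\omega$, if for every $\epsilon>0$
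\begin{equation}\label{dioph}
|k\cdot\beta|\gtrsim_\epsilon|k|^{-\omega-\epsilon}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}
The smallest possible type is $\omega=d-1$. The class $\D_{d-1}$ has full measure, and by the subspace theorem it contains every $\beta$ whose entries are algebraic and linearly independent over $\Q$.

For $p>p_*:=2+4/d$ put
\begin{equation}
\sigma=\frac{dp}2-d-2,\qquad \theta=\frac{2\sigma}{2\omega+2-\sigma}.
\end{equation}
A single focusing event at frequency $N$ contributes $N^\sigma$ to the $p$-th power of the $L^p$ norm. Our main theorem says that nothing larger happens before time $N^\theta$.

\begin{thm}\label{main}
Let $\omega\ge d-1$ and $p>p_*$. Assume that
\begin{equation}\label{range}
\sigma\le\min\{2d-2,\ \omega-1,\ 2\omega-4\}\qquad\text{or}\qquad \sigma\le 2d-4d^{2/3}.
\end{equation}
Let $\beta\in\D_\omega$ and $0\le\vartheta<\theta$. Then for all $N\ge1$ and all $\phi$ with $\hat\phi$ supported in $[-N,N]^d$,
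\begin{equation}\label{mainest}
\int_0^{N^\vartheta}\!\!\int_{\T^d}|U(t)\phi|^p\,dx\,dt\lesssim N^{\sigma}\|\phi\|_{L^2}^p .
\end{equation}
\end{thm}

There is no $N^\epsilon$ loss in \eqref{mainest}. Condition \eqref{range} holds in each of the following cases:
\begin{itemize}
\item $d\ge4$, $p\le4$, and any $\omega\ge d-1$;
\item $p\le6-8d^{-1/3}$, and any $\omega\ge d-1$;
\item $d\ge2$, $p\le 6$, and $\omega\ge2d-1$.
\end{itemize}
The exponent $\theta$ cannot be increased.

\begin{thm}\label{sharp}
Let $d\ge2$ and $\omega\ge d-1$. There is a set of $\beta\in\D_\omega$, dense in $(0,\infty)^d$, with the following property. Whenever $0<\sigma<2\omega$ and $\vartheta>\theta$, there are $\nu>0$, arbitrarily large $N$, and $\phi\ne0$ with $\hat\phi$ supported in $[-N,N]^d$, such that
\[
\int_0^{N^\vartheta}\!\!\int_{\T^d}|U(t)\phi|^p\,dx\,dt\ge N^{\sigma+\nu}\|\phi\|_{L^2}^p .
\]
\end{thm}

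The case $p=4$ gives a long time bilinear estimate.

\begin{cor}\label{bilinear}
Let $d\ge3$, $\omega\ge\max\{d-1,5/2\}$, $\beta\in\D_\omega$ and $0\le\vartheta<\frac{2(d-2)}{2\omega+4-d}$. If $\phi_1\in L^2$ and $\hat\phi_2$ is supported in $[-N_2,N_2]^d$, $N_2\ge1$, then
\[
\|U(t)\phi_1\,U(t)\phi_2\|_{L^2([0,N_2^\vartheta]\times\T^d)}\lesssim N_2^{\frac{d-2}2}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\]
For a dense set of $\beta\in\D_\omega$ this fails for every $\vartheta>\frac{2(d-2)}{2\omega+4-d}$.
\end{cor}

Theorem \ref{main} will follow from a bound on the set of times at which refocusing is possible. For $z\in\R$ define the height
\begin{equation}\label{height}
h(z)=\min\{q+N^2|qz-b|:\ q\in\Z_{\ge1},\ b\in\Z\},
\end{equation}
and for $T,Q\ge1$ let
\[
\B(Q)=\Big\{t\in[-T,T]:\ \prod_{i=1}^dh(\beta_it)\le Q^d\Big\}.
\]

\begin{thm}\label{count}
Let $\omega,p,\beta$ be as in Theorem \ref{main} and let $1\le T\le N^\theta$. Put
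\begin{equation}\label{defP}
s=\sigma/2,\qquad P=(TN^2)^{1/(\omega+1)}.
\end{equation}
Then for $1\le Q\le P$ and every $\epsilon>0$,
\begin{equation}\label{countest}
|\B(Q)|\lesssim_\epsilon\frac Q{N^2}\Big(1+N^\epsilon\,T\Big(\frac QP\Big)^s\Big).
\end{equation}
\end{thm}

\begin{rem}
Deng, Germain and Guth \cite{DGG} conjectured that for almost every $\beta$ and $p_*<p<6$, the bound \eqref{mainest} holds with $\vartheta=\sigma$, up to a factor $N^\epsilon$. For $\omega=d-1$ we have $\theta=2\sigma/(2d-\sigma)<\sigma$ throughout this range. At $p=4$, $d\ge3$, the two exponents are $\frac{2(d-2)}{d+2}$ and $d-2$. So by Theorem \ref{sharp} the conjecture cannot be proved from \eqref{dioph} alone.
\end{rem}

\begin{rem}
We do not settle that conjecture, and we do not claim to improve the exponents known for almost every torus. Outside \eqref{range}, in particular for $d=2,3$ and $\omega=d-1$, we only have the obstruction in Theorem \ref{sharp}.
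\end{rem}

\subsection{Background and motivation}
Periodic Strichartz estimates go back to Bourgain \cite{Bo}. Bourgain and Demeter \cite{BD} proved that, for every $\beta$, $T\ge1$, and $\hat\phi$ supported in $[-N,N]^d$,
\begin{equation}\label{BDest}
\int_0^T\!\!\int_{\T^d}|U(t)\phi|^{p_*}\,dx\,dt\lesssim_\epsilon N^\epsilon\,T\,\|\phi\|_{L^2}^{p_*}.
\end{equation}
Killip and Vi\c san \cite{KV} deduced the case $\vartheta=0$ of \eqref{mainest} for every $\beta$ and $p>p_*$. Fan, Staffilani, Wang and Wilson \cite{FSWW} proved bilinear estimates on rescaled irrational tori. For $d=2$, the loss in \eqref{BDest} was reduced to a power of $\log N$ in \cite{HK} on the square torus and in \cite{WX} on rectangular tori.

On a rational torus the flow is periodic, so \eqref{mainest} fails for every $\vartheta>0$. Long time estimates on irrational tori were introduced in \cite{DGG}. For almost every $\beta$, that paper obtains the sharp time $N^{2d-2}$ when $p\ge6$, and partial results when $p_*<p<6$. Non-rectangular two dimensional tori are treated in \cite{DGGM}, and quasi-periodic functions in \cite{In}. The main motivation is nonlinear: such estimates slow down the growth of Sobolev norms, see \cite{DG,Zhu}. To our knowledge, the optimal time in the range $p_*<p<6$ was not known for any Diophantine class.

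Section \ref{sec:reduce} is Bourgain's level set argument \cite{Bo}, combined with \eqref{BDest} as in \cite{KV}. Counting the times at which several coordinates lie on major arcs is also the strategy of \cite{DGG}. What we add is a count that is sharp under \eqref{dioph}, and the matching examples.

The examples are boxes in sublattices adapted to rational approximations of the side lengths. Data of this kind were used by Kishimoto \cite{Ki} on unit time intervals. Our difficulty is that the sides $\alpha_i$ must be extremely well approximable while the $\beta_i=\alpha_i^{-2}$ satisfy \eqref{dioph}. We resolve it with an explicit Hermite--Pad\'e system, in the spirit of Mahler \cite{Ma}.

\subsection{Notation}
For a vector, $|k|$ is the maximum norm. For a set, $|E|$ is its Lebesgue measure. The distance from $z$ to $\Z$ is $\|z\|$. Constants implied by $\lesssim$ and $\sim$ may depend on $d,p,\omega,\beta,\vartheta$. We write $A\lessapprox B$ if $A\lesssim_\epsilon N^\epsilon B$ for every $\epsilon>0$. The divisor bound says that a positive integer of size $N^{O(1)}$ has $\lessapprox1$ divisors.

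\subsection{Facts about lattices}
We write $\det\Gamma$ for the covolume of a lattice $\Gamma$ in its span. We use three standard facts, see \cite{Ca}.
\begin{itemize}
\item[(L1)] If $\Gamma$ has rank $r$, and a symmetric convex body $\mathcal K$ in its span contains $r$ independent points of $\Gamma$, then $\#(\mathcal K\cap\Gamma)\lesssim\operatorname{vol}_r(\mathcal K)/\det\Gamma$.
\item[(L2)] If $\Gamma$ has rank $r$ and its nonzero vectors have length at least $\ell$, then $\det\Gamma\gtrsim\ell^r$.
\item[(L3)] If $V\subset\R^j$ is a rational subspace, then $\det(\Z^j\cap V)=\det(\Z^j\cap V^\perp)$.
\end{itemize}

\section{Proof of Theorem \ref{main} assuming Theorem \ref{count}}\label{sec:reduce}
Let $\|\phi\|_{L^2}=1$, $u=U(t)\phi$, $T=N^\vartheta$, and define $s,P$ by \eqref{defP}. Since $\theta=2s/(\omega+1-s)$,
\begin{equation}\label{gain}
TP^{-s}=N^{-\nu},\qquad \nu=(\theta-\vartheta)\Big(1-\frac s{\omega+1}\Big)>0 .
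\end{equation}

Fix a smooth even function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and let
\[
K_t(x)=\prod_{i=1}^d\sum_{n\in\Z}\chi(n/N)\,e(nx_i+\beta_itn^2).
\]
We recall Weyl's bound in the form of \cite[Lemma 3.18]{Bo}, see also \cite{KV}. If $1\le q\le N$, $(b,q)=1$ and $|qz-b|\le1/N$, then
\[
\sup_y\Big|\sum_n\chi(n/N)\,e(ny+zn^2)\Big|\lesssim N\big(q+N^2|qz-b|\big)^{-1/2}.
\]
Such a fraction exists for every $z$ by Dirichlet's theorem. Hence
\begin{equation}\label{kernel}
\|K_t\|_{L^\infty}\le C_0N^dQ^{-d/2}\qquad\text{for }t\in[-T,T]\setminus\B(Q).
\end{equation}

Choose $A$ with $A^2\ge2C_0+3^d$, and put
\[
\lambda_Q=A\,(N^2/Q)^{d/4},\qquad E_Q=\{(t,x)\in[0,T]\times\T^d:\ |u(t,x)|>\lambda_Q\}.
\]
The set $E_1$ is empty. Let $f=1_{E_Q}u/|u|$. By Cauchy--Schwarz and Plancherel,
\[
\lambda_Q^2|E_Q|^2\le\Big|\int_0^T\langle u(t),f(t)\rangle\,dt\Big|^2\le\int_0^T\!\!\int_0^T|\langle K_{t-t'}*f(t'),f(t)\rangle|\,dt\,dt'.
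\]
By \eqref{kernel}, the region $t-t'\notin\B(Q)$ contributes at most $\frac12\lambda_Q^2|E_Q|^2$. Elsewhere we bound the integrand by $\|f(t)\|_{L^2}\|f(t')\|_{L^2}$, and Young's inequality gives a contribution of at most $|\B(Q)||E_Q|$. Therefore
\[
\lambda_Q^2|E_Q|\le2|\B(Q)|.
\]
We have $\lambda_Q^{p-2}\sim(N^2/Q)^{s+1}$. So Theorem \ref{count} and \eqref{gain} give
\[
\lambda_Q^p|E_Q|\lesssim N^\sigma\big(Q^{-s}+N^{-\nu/2}\big),\qquad1\le Q\le P .
\]
Let $P'$ be the largest power of two not exceeding $P$. Summing over dyadic $Q\le P'$ yields $\int_{E_{P'}}|u|^p\lesssim N^\sigma$. Outside $E_{P'}$ we have $|u|^{p-p_*}\lesssim(N^2/P)^s$, so by \eqref{BDest} and \eqref{gain} the remaining integral is
\[
\lesssim(N^2/P)^sN^{\nu/2}\,T=N^{\sigma-\nu/2}.
\]
This proves Theorem \ref{main}.

\medskip
For Corollary \ref{bilinear}, take $p=4$. Then $\sigma=d-2$ satisfies the first condition in \eqref{range}. Split $\hat\phi_1$ into pieces supported in cubes of side $N_2$. At each time, the products of their evolutions with $U(t)\phi_2$ have boundedly overlapping Fourier supports. By Galilean invariance, \eqref{mainest} with $N=N_2$ applies to each piece. H\"older's inequality now gives the estimate. Its failure for larger $\vartheta$ is Theorem \ref{sharp} with $\phi_1=\phi_2$.

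\section{An overview of the proof of Theorem \ref{count}}\label{sec:overview}
The hypothesis $T\le N^\theta$ is equivalent to each of
\begin{equation}\label{TP}
T\le P^s,\qquad P^{\omega+1-s}\le N^2 .
\end{equation}
Both conditions in \eqref{range} imply $s\le d-1$ and $\omega+1-s\ge3$. In particular $P^3\le N^2$. We may assume that $N$, and hence $P$, is large. By symmetry we only consider $t>0$.

For $t\in\B(Q)$ write $h_i=h(\beta_it)$, and let $(q_i,b_i)$ attain the minimum in \eqref{height}. Then $q_i$ and $b_i$ are coprime. With $\ell_i=h_i/q_i\ge1$ we have
\begin{equation}\label{approx}
|\beta_it-b_i/q_i|\le\ell_i/N^2 .
\end{equation}
At the cost of a factor $d!$ we may assume $h_1\le\dots\le h_d$. Then $h_1\le Q$ and $h_1h_2\le Q^2$. Let
\[
j=\max\big\{2,\ \#\{i:h_i\le P\}\big\}.
\]
Since $h_i>P$ for $i>j$, we have
\begin{equation}\label{heights}
h_1\cdots h_j\le Q^dP^{j-d},\qquad h_1h_i\le QP\quad(1\le i\le j).
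\end{equation}

If $b_1=0$, then $t\lesssim Q/N^2$. These times give the first term in \eqref{countest}, and we discard them. Otherwise $q_1\beta_1t\ge1/2$, so $t\gtrsim1/h_1$. By \eqref{heights},
\begin{equation}\label{small}
h_i/N^2\le P^2/(h_1N^2)\lesssim N^{-2/3}t\qquad(i\le j).
\end{equation}
It follows that $b_i\ge1$ and $b_i\sim q_it$ for all $i\le j$. We call
\[
y(t)=(b_1/q_1,\dots,b_j/q_j)\in\Q^j
\]
the \emph{label} of $t$.

Divide the remaining times into $\lessapprox1$ \emph{classes}. In each class $j$ is fixed, and
\[
t\sim\tau,\qquad q_i\sim R_i,\qquad\ell_i\sim L_i\qquad(i\le j)
\]
for fixed dyadic numbers $\tau,R_i,L_i$. Write $L_+=\max L_i$ and $L_-=\min L_i$. The \emph{rank} of a class is the dimension of the span of its labels. It suffices to show that every class $\C$ satisfies
\begin{equation}\label{goal}
\mu(\C):=\frac{N^2}{QT}\,|\C|\lessapprox\Big(\frac QP\Big)^s .
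\end{equation}

The main contribution comes from rank one, which is where our examples lie.

\begin{lem}\label{rankone}
If $\C$ has rank one, then $\mu(\C)\lessapprox(Q/P)^{d-1}$.
\end{lem}

For higher rank we have two bounds. The first is useful when $Q$ is close to $P$, and the second when it is not.

\begin{lem}\label{ranktwo}
If $\C$ has rank at least two, then $\mu(\C)\lessapprox QP^2/N^2$.
\end{lem}

\begin{lem}\label{anyrank}
If $\C$ has rank $\rho$, then $\mu(\C)\lessapprox P^\rho(Q/P)^{d-1}$.
\end{lem}

Finally, the rank cannot be large.

\begin{lem}\label{rankbound}
If $\C$ has rank at least $r\ge3$, then $P^{-r^2}\lesssim T(P/N^2)^{r-1}$.
\end{lem}

We deduce \eqref{goal} from these lemmas in Section \ref{sec:deduce}, and prove them in Section \ref{sec:lemmas}. Theorem \ref{sharp} is proved in Appendix \ref{sec:sharp}.

\section{Lemmas \ref{rankone}--\ref{rankbound} imply Theorem \ref{count}}\label{sec:deduce}
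Since $s\le d-1$, Lemma \ref{rankone} gives \eqref{goal} in rank one. Let $\C$ have rank $\rho\ge2$.

Suppose that the first condition in \eqref{range} holds. Then $\omega+1-s\ge\max\{3,s+2\}$, and \eqref{TP} gives
\[
Q^{1-s}P^{s+2}\le\max\{P^3,P^{s+2}\}\le N^2 .
\]
This says that $QP^2/N^2\le(Q/P)^s$, so Lemma \ref{ranktwo} gives \eqref{goal}.

Suppose that only the second condition holds. Since $\sigma>0$, we have $d>8$. Also $\sigma>d-2$, because the first condition fails, and this forces $d\ge27$. Thus $s>1$, and
\[
\Delta:=d-s\ge2d^{2/3}\ge18,\qquad N^2\ge P^\Delta .
\]
Let $r=\lceil d/(\Delta-1)\rceil+1$. Then $3\le r\le0.53\,d^{1/3}+2\le1.2\,d^{1/3}$, so $r^2<\Delta$. Hence
\[
s+r^2<d\le(\Delta-1)(r-1).
\]
As $T\le P^s$ and $P$ is large, Lemma \ref{rankbound} shows that $\rho\le r-1\le(d+\Delta-1)/(\Delta-1)$. Consequently
\begin{equation}\label{rho}
\rho(s-1)\le\frac{d^2}{\Delta-1}\le\frac{\Delta^3}{8(\Delta-1)}\le(\Delta-1)(\Delta-3).
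\end{equation}
Put $Z=P/Q\ge1$. If $Z^{s-1}\le P^{\Delta-3}$, then Lemma \ref{ranktwo} gives $\mu(\C)\lessapprox Z^{-1}P^{3-\Delta}\le Z^{-s}$. Otherwise $Z^{\Delta-1}\ge P^\rho$ by \eqref{rho}, and Lemma \ref{anyrank} gives $\mu(\C)\lessapprox Z^{\Delta-1}Z^{1-d}=Z^{-s}$. This proves \eqref{goal}.

\section{Proof of Lemmas \ref{rankone}--\ref{rankbound}}\label{sec:lemmas}
Fix a nonempty class $\C$. By \eqref{approx}, the times in $\C$ with a given label lie in an interval of length $\lesssim L_-/N^2$. Since $j\ge2$, \eqref{heights} gives
\begin{equation}\label{product}
L_+L_-\prod_{i\le j}R_i\lesssim\prod_{i\le j}R_iL_i\lesssim Q^dP^{j-d}.
\end{equation}
Put
\[
\mathcal N=TL_+P^{1-j}\prod_{i\le j}R_i .
\]
By \eqref{product},
\begin{equation}\label{labels}
\text{if $\C$ has $\lessapprox W\mathcal N$ labels, then }\ \mu(\C)\lessapprox W(Q/P)^{d-1}.
\end{equation}

\subsection{The Diophantine input}
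Condition \eqref{dioph} is used only in the following lemma.

\begin{lem}\label{covol}
Let $V\subset\R^j$ be a subspace of dimension $r\ge1$ spanned by labels of $\C$. Then
\[
\det(\Z^j\cap V)\gtrapprox P^{j-r}\frac{\tau}{TL_+}.
\]
\end{lem}

\begin{proof}
Let $k\in\Z^j\cap V^\perp$ be nonzero, and take $t\in\C$ with $y(t)\in V$. By \eqref{approx},
\[
t\,\Big|\sum_{i\le j}k_i\beta_i\Big|=\Big|\sum_{i\le j}k_i(\beta_it-b_i/q_i)\Big|\lesssim|k|L_+/N^2 .
\]
Now \eqref{dioph} gives $|k|^{\omega+1}\gtrapprox\tau N^2/L_+=P^{\omega+1}\tau/(TL_+)$. By (L2) and (L3),
\[
\det(\Z^j\cap V)\gtrapprox P^{j-r}\Big(\frac\tau{TL_+}\Big)^{\frac{j-r}{\omega+1}}.
\]
The claim follows since $\tau\lesssim TL_+$ and $j-r\le\omega+1$.
\end{proof}

\subsection{Proof of Lemma \ref{rankone}}
There is a primitive vector $a\in\Z^j$ with positive entries such that every label has the form $(m/n)a$, where $m,n$ are coprime positive integers. We have $|a|\le N^{O(1)}$, and Lemma \ref{covol} gives $|a|\gtrapprox P^{j-1}\tau/(TL_+)$.

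Let $g_i=\gcd(n,a_i)$, so that $q_i=n/g_i$. By the divisor bound there are $\lessapprox1$ possibilities for $(g_1,\dots,g_j)$. Fix one. Let $g$ be the least common multiple of the $g_i$, and write $n=gn'$. No prime divides all the $g_i$, because $a$ is primitive. Hence $g$ divides $\prod_i(g/g_i)$, and
\[
g\,(n')^2\le(n')^j\prod_{i\le j}\frac g{g_i}=\prod_{i\le j}q_i\lesssim\prod_{i\le j}R_i .
\]
For each $n'$ we have $1\le m\lesssim\tau gn'/|a|$. Summ```

```latex
ing over $n'$, the number of labels is
\[
\lessapprox\frac\tau{|a|}\prod_{i\le j}R_i\lessapprox\mathcal N .
\]
The lemma follows from \eqref{labels}.

\subsection{Proof of Lemma \ref{ranktwo}}
There is an index $2\le i\le j$ for which the ratio of $b_i/q_i$ to $b_1/q_1$ is not constant on $\C$. So the integer points $(m,m')=(b_1q_i,b_iq_1)$ arising from $\C$ span $\R^2$. By \eqref{approx} they lie in a parallelogram
\[
|m|\lesssim\tau R_1R_i,\qquad|\beta_im-\beta_1m'|\lesssim R_1R_i\max\{L_1,L_i\}/N^2 .
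\]
By (L1), their number is $\lesssim\tau R_1^2R_i^2\max\{L_1,L_i\}/N^2$. Since $m,m'\ge1$, each point comes from $\lessapprox1$ quadruples $(b_1,q_1,b_i,q_i)$. Each quadruple confines $t$ to an interval of length $\lesssim\min\{L_1,L_i\}/N^2$. Using \eqref{heights}, we obtain
\[
|\C|\lessapprox\frac{T\,(R_1L_1R_iL_i)^2}{N^4}\lesssim\frac{TQ^2P^2}{N^4},
\]
which is the claim.

\subsection{Proof of Lemma \ref{anyrank}}
We first show that $\mathbf q=(q_1,\dots,q_j)$ takes $\lessapprox P^\rho$ values on $\C$. Choose a set $I$ of $\rho$ coordinates, containing $1$, such that projection onto them is injective on the span of the labels. By Cramer's rule, every other coordinate of a label is a fixed rational linear combination of these, and the coefficients have a common denominator $D\le N^{O(1)}$. So every $q_i$ divides $D\prod_{l\in I}q_l$. Moreover $\prod_{l\in I}R_l\lesssim P^\rho$: this is clear for $j\ge3$, and for $j=2$ it follows from $h_1\le P$ and $h_1h_2\le P^2$. The divisor bound now gives the assertion.

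Fix $\mathbf q$. Let $V$ be the span of the labels with these denominators, and let $r=\dim V\ge1$. These labels belong to the lattice
\[
\Gamma=V\cap\prod_{i\le j}q_i^{-1}\Z,
\]
in which $\Z^j\cap V$ has index at most $\prod q_i$. By \eqref{approx} they also lie in a tube centered at the origin, of length $\lesssim\tau$ and radius $\lesssim L_+/N^2$. The radius is $\lesssim\tau$ by \eqref{small}, so the section of the tube by $V$ has volume $\lesssim\tau(L_+/N^2)^{r-1}$. By (L1) and Lemma \ref{covol}, the number of these labels is
\[
\lessapprox\tau\Big(\frac{L_+}{N^2}\Big)^{r-1}\frac{TL_+}{\tau P^{j-r}}\prod_{i\le j}R_i=\mathcal N\Big(\frac{PL_+}{N^2}\Big)^{r-1}\lesssim\mathcal N .
\]
In the last step we used $L_+\lesssim P^2$ and $P^3\le N^2$. We conclude by \eqref{labels} with $W=P^\rho$.

\subsection{Proof of Lemma \ref{rankbound}}
Here $j\ge3$, so $h_i\le P$ for all $i\le j$. Choose $r$ labels and $r$ coordinates that give a nonsingular matrix, with the labels as rows. Each row has a common denominator of size at most $P^r$. So the determinant has modulus at least $P^{-r^2}$.

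On the other hand, the first column has entries $O(T)$. By \eqref{approx}, after subtracting fixed multiples of it from the other columns, their entries become $O(P/N^2)$. So the determinant is $O(T(P/N^2)^{r-1})$.

\appendix
\section{Sharpness of Theorem \ref{main}}\label{sec:sharp}
We prove Theorem \ref{sharp}. Fix $d\ge2$ and $\omega\ge d-1$. For $0<\eta<1$, call $\beta$ \emph{$\eta$-resonant} if there are an integer $L\ge1/\eta$, positive integers $v_i\le L$ and $b_i\le L^\eta$, and a real number $\kappa\ge1$, such that
\begin{equation}\label{resonant}
\Big|\beta_i-\frac{\kappa b_i}{v_i^2}\Big|\le L^{-2(\omega+1)},\qquad1\le i\le d .
\end{equation}

\begin{prop}\label{exist}
Every cube in $(0,\infty)^d$ contains a vector $\beta\in\D_\omega$ that is $\eta$-resonant for every $\eta\in(0,1)$.
\end{prop}

\subsection{Proposition \ref{exist} implies Theorem \ref{sharp}}
Let $\beta$ be as in the proposition. Given $0<\sigma<2\omega$ and $\vartheta>\theta$, fix $\eta$ so small that
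\[
\sigma+2\eta<2\omega,\qquad\frac{2(\sigma+2\eta)}{2\omega+2-\sigma-2\eta}<\vartheta .
\]
Since $\beta$ is also resonant for all smaller parameters, \eqref{resonant} holds with arbitrarily large $L$. Put $c=1/(100d)$ and
\[
T=L^{\sigma+2\eta},\qquad M=\lfloor cL^\omega T^{-1/2}\rfloor,\qquad N=LM .
\]
For large $L$ we have $M\ge1$, $T\le N^\vartheta$ and $TN^2L^{-2(\omega+1)}\le c$. Let
\[
\phi(x)=M^{-d/2}\sum_{1\le m_1,\dots,m_d\le M}e\Big(\sum_iv_im_ix_i\Big),
\]
so that $\|\phi\|_{L^2}=1$. For $0\le t\le T$, the phase of the $m$-th term of $U(t)\phi$ differs from
\[
\sum_im_i(v_ix_i)+\kappa t\sum_ib_im_i^2
\]
by at most $dc$. Suppose that $\|v_ix_i\|\le c/M$ for all $i$, and that $\|\kappa t\|\le cL^{-\eta}M^{-2}$. Then every phase is within $3dc$ of an integer, so $|U(t)\phi(x)|\gtrsim M^{d/2}$. Since $\kappa T\ge1$, such points $(t,x)$ form a set of measure $\gtrsim TL^{-\eta}M^{-d-2}$. Hence
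\[
\int_0^T\!\!\int_{\T^d}|U(t)\phi|^p\gtrsim TL^{-\eta}M^\sigma=N^\sigma L^\eta .
\]
As $N\le L^{\omega+1}$, Theorem \ref{sharp} follows.

\subsection{A badly approximable vector of inverse squares}
To keep \eqref{dioph}, we need the rational vector in \eqref{resonant} to satisfy no unusually accurate linear relation of height much below $L^2$.

\begin{lem}\label{pade}
Let $n\ge1$ and $\gamma_i=(X/(X+i))^{2n}$ for $1\le i\le d$. For all integers $X\ge X_0(d,n)$,
\[
|k\cdot\gamma|\ge X^{-2d}|k|^{1-d}\qquad\text{whenever }k\in\Z^d,\ 0<|k|\le X^{2n-2}.
\]
\end{lem}

\begin{proof}
First regard $X$ as a variable. For $1\le m\le2n$ let $V_m\subset\Q[X]^d$ consist of the vectors $f$ whose entries have degree less than $m$. The function $f\cdot\gamma$ has a Laurent expansion at infinity that starts with $X^{m-1}$. We claim that its first $dm$ coefficients determine $f$.

Put $l=2n-m+1\ge1$. Expanding $f_i$ in powers of $X+i$, we can write
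\[
X^{-2n}f\cdot\gamma=\Lambda\big[(X+z)^{-l}\big],\qquad\Lambda[g]=\sum_{i=1}^d\sum_{a=0}^{m-1}c_{i,a}\,g^{(a)}(i),
\]
where $\Lambda$ acts in the variable $z$. The numbers $c_{i,a}$ all vanish only if $f=0$. The coefficient of $X^{-l-e}$ on the right is $\binom{-l}{e}\Lambda[z^e]$, and $\binom{-l}e\ne0$. If these coefficients vanish for $0\le e<dm$, then all $c_{i,a}$ vanish, by Hermite interpolation. This proves the claim.

Let $m\ge2$ and $Y=X^{m-1}$. Let $W\subset V_m$ be the subspace on which the first $d(m-1)$ coefficients vanish. By the claim $\dim W=d$, and $f\cdot\gamma=O(Y^{1-d})$ for $f\in W$. Map $f\in W$ to the coefficients of $Y$ in $f_1,\dots,f_{d-1}$, together with the coefficient of $Y^{1-d}$ in $f\cdot\gamma$.

This map is injective. Indeed, the coefficients of $Y$ in $f_1,\dots,f_d$ add up to the first coefficient of $f\cdot\gamma$, which is zero. So an element of the kernel lies in $V_{m-1}$. Its coefficients from $X^{m-2}$ down to $Y^{1-d}$ vanish, and there are $d(m-1)$ of them. By the claim for $m-1$, it is zero.

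Take a basis $f^1,\dots,f^d$ of $W$ with integer coefficients. By injectivity, the determinant with rows $(f^a_1,\dots,f^a_{d-1},f^a\cdot\gamma)$ has a nonzero limit as $X\to\infty$. So for large integers $X$ the $f^a(X)$ are independent integer vectors, with $|f^a|\lesssim Y$ and $|f^a\cdot\gamma|\lesssim Y^{1-d}$. Here the constants depend only on $d$ and $n$.

Any nonzero $k\in\Z^d$ forms a nonsingular integer matrix with some $d-1$ of these vectors. Replace the last entry of each row by its product with $\gamma$. This multiplies the determinant by $\gamma_d\sim1$, so
\[
1\lesssim Y^{d-1}|k\cdot\gamma|+|k|/Y .
\]
Now take the least $m\ge2$ with $|k|\le X^{m-2}$. Then $m\le2n$ and $X|k|\le Y\le X^2|k|$. For large $X$ we obtain $|k\cdot\gamma|\gtrsim X^{2-2d}|k|^{1-d}$, which suffices.
\end{proof}

\begin{lem}\label{slab}
Let $\zeta\in\R^j$ have entries $\sim1$. Suppose that $K$ is large, $0<\varrho\le1$, and $|k\cdot\zeta|\ge\varrho$ for all integer vectors with $0<|k|\le K$. Then for $Z\ge1$ and $y>0$,
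\[
\#\{m\in\Z^j:\ |m|\le ZK,\ |m\cdot\zeta|\le y\}\lesssim Z^{j-1}(1+y/\varrho).
\]
\end{lem}

\begin{proof}
Divide the range of $(m_1,\dots,m_{j-1})$ into $\lesssim Z^{j-1}$ cubes of side $cK$, with $c$ small. If $m\ne m'$ lie over the same cube and $|(m-m')\cdot\zeta|\le1$, then $|m-m'|\le K$. So over each cube the values $m\cdot\zeta$ are $\varrho$-separated.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
For a function $\psi$ on the positive integers, let $G(\psi)$ be the closed set of $\beta\in\R^d$ such that $|k\cdot\beta|\ge\psi(|k|)$ for all nonzero $k\in\Z^d$. The next lemma creates one resonance at a small cost in $\psi$.

\begin{lem}\label{step}
Let $\psi>0$ satisfy $\psi(K)=cK^{-\omega-\epsilon}$ for all large $K$, where $c,\epsilon>0$. Let $\Omega\subset(0,\infty)^d$ be a closed cube with $|\Omega\cap G(\psi)|>0$, and let $0<\eta<1$. Then there is a closed cube $\Omega'\subset\Omega$ of side at most $\eta$, all of whose points are $\eta$-resonant, such that $|\Omega'\cap G((1-\eta)\psi)|>0$.
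\end{lem}

\begin{proof}
We fix a large integer $A$, then a larger integer $n$, and let the integer $X$ tend to infinity. Constants may depend on everything except $X$. Put
\[
B=X^A,\qquad K_0=B^{\frac1{\omega+\epsilon+2}},\qquad K_1=X^{2n-2},\qquad\delta=K_1^{-\omega-1-3\epsilon/4},\qquad L=(X+d)^n .
\]
We choose $A$ so that $K_0^{\epsilon/2}\ge X^{2d+1}$. We then choose $n$ so that, for large $X$,
\begin{equation}\label{nlarge}
K_1\ge B,\qquad L^\eta\ge B^2,\qquad\delta\le L^{-2(\omega+1)}.
\end{equation}

Let $\gamma$ be as in Lemma \ref{pade}, and for $b\in\Z^d$ define $\beta^b=(b_i\gamma_i/B)_i$. These points form a grid of mesh at most $1/B$. Fix a compact set $F\subset G(\psi)$ of positive measure in the interior of $\Omega$. Call $b$ \emph{admissible} if $\beta^b$ is within $1/B$ of $F$. There are $\gtrsim B^d$ admissible vectors, and they have $b_i\sim B$.

We will take $\Omega'=\{\beta:|\beta-\beta^b|\le\delta\}$ for a suitable admissible $b$. This cube lies in $\Omega$. By \eqref{nlarge} its points satisfy \eqref{resonant} with $v_i=(X+i)^n$ and $\kappa=X^{2n}/B$. It remains to bound $|k\cdot\beta|$ from below in three ranges of $k$.

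\smallskip
\emph{The range $|k|\le K_0$.} Every $\beta\in\Omega'$ is within $2/B$ of $F$. Also $|k|/B\lesssim\psi(|k|)/K_0$. Hence $|k\cdot\beta|\ge(1-\eta)\psi(|k|)$ on $\Omega'$.

\smallskip
\emph{The range $K_0<|k|\le K_1$.} We claim that some admissible $b$ satisfies
\begin{equation}\label{middle}
|k\cdot\beta^b|\ge|k|^{-\omega-\epsilon/2}\qquad\text{for }K_0<|k|\le K_1 .
\end{equation}
Let $K_0\le K\le K_1$. Suppose that \eqref{middle} fails for some $k$ with $K\le|k|<2K$, whose set of nonzero coordinates is $J$. Put $j=\#J$. The vector $m=(k_ib_i)_i$ is supported on $J$, and since $\omega\ge d-1$,
\[
|m|\lesssim BK,\qquad|m\cdot\gamma|\le BK^{1-d-\epsilon/2}.
\]
By Lemmas \ref{pade} and \ref{slab}, there are $\lesssim B^{j-1}(1+X^{2d}BK^{-\epsilon/2})\lesssim B^j/X$ such vectors $m$. Each leaves $X^{o(1)}$ choices for $(b_i)_{i\in J}$, by the divisor bound, and $\lesssim B^{d-j}$ choices for the other $b_i$. Summing over $J$ and over $O(\log X)$ values of $K$, we find that \eqref{middle} fails for at most $B^dX^{-1+o(1)}$ admissible vectors. This proves the claim.

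Fix such a $b$. Since $\delta K_1=K_1^{-\omega-3\epsilon/4}$, every $\beta\in\Omega'$ satisfies $|k\cdot\beta|\ge\frac12|k|^{-\omega-\epsilon/2}\ge\psi(|k|)$ in this range.

\smallskip
\emph{The range $|k|>K_1$.} The first two ranges and \eqref{nlarge} show that $|k\cdot\beta^b|\ge\varrho:=K_1^{-\omega-\epsilon/2}$ for $0<|k|\le K_1$. Let $K\ge K_1$ and $K\le|k|<2K$. If $|k\cdot\beta|<\psi(|k|)$ somewhere in $\Omega'$, then $|k\cdot\beta^b|\lesssim\delta K$. Since $\delta K_1\le\varrho$, Lemma \ref{slab} shows that there are $\lesssim(K/K_1)^d$ such $k$. Each of them excludes a proportion $\lesssim\psi(K)/(\delta K)$ of $\Omega'$. The total excluded proportion is therefore
\[
\lesssim\sum_{K=2^aK_1,\ a\ge0}\Big(\frac K{K_1}\Big)^{d-\omega-1-\epsilon}K_1^{-\epsilon/4}\lesssim K_1^{-\epsilon/4}.
\]
This is less than one for large $X$, and the lemma follows.
\end{proof}

Start with any closed cube $\Omega_0\subset(0,\infty)^d$ and with $\psi_0=0$. Suppose that $|\Omega_{l-1}\cap G(\psi_{l-1})|>0$. Since $\D_\omega$ has full measure, there is $c_l>0$ such that
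\[
\tilde\psi_l(K)=\max\{\psi_{l-1}(K),\ c_lK^{-\omega-1/l}\}
\]
also satisfies $|\Omega_{l-1}\cap G(\tilde\psi_l)|>0$. For large $K$ the maximum is attained by the second term. Apply Lemma \ref{step} with $\eta=2^{-l}$ to obtain $\Omega_l$, and put $\psi_l=(1-2^{-l})\tilde\psi_l$.

The cubes $\Omega_l$ shrink to a point $\beta$, which is $\eta$-resonant for every $\eta\in(0,1)$. This point is a limit of points of $G(\psi_l)$, $l\to\infty$. Since $\prod_{l\ge1}(1-2^{-l})>1/4$, it satisfies
\[
|k\cdot\beta|\ge\tfrac14c_l|k|^{-\omega-1/l}
\]
for every $l\ge1$ and every nonzero $k\in\Z^d$. Thus $\beta\in\D_\omega$, and Proposition \ref{exist} is proved.

\end{document}
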